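\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Ku}{\mathrm{Ku}}

\title{WHITE NOISE LIMITS WITH TWO FAST RELAXATION TIMES:\\
THE CRITICAL REGULARITY OF THE RANDOM FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a particle with relaxation time of order $\eps^\gamma$ in an infinite
dimensional Ornstein--Uhlenbeck field with correlation time $\eps^2$. For smooth
fields, Pavliotis and Stuart proved that the limit is an It\^o equation when
$\gamma<2$, a Stratonovich equation when $\gamma>2$, and an intermediate equation when
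$\gamma=2$. We determine how rough the field may be, in terms of the H\"older exponent
$\rho$ of its covariance. All three limits hold for every adapted solution when
$\rho>1$, although the field need not be Lipschitz. For $\gamma<2$, and for limits of
smooth approximations with diffuse initial data, $\rho>\gamma/2$ suffices. This improves
to $\rho>\gamma/(4-\gamma)$ when the limiting diffusion matrix is Lipschitz and
elliptic. None of these three exponents can be lowered: below each of them there is a
field for which the noise induced drift diverges.
\end{abstract}

\section{Introduction}

A light particle driven by a rapidly decorrelating force has two short time scales,
and the equation that governs it on long times depends on their ratio. A basic model is
\begin{equation}\label{e:intro}
\tau_0\eps^\gamma\ddot x=b(x)-\dot x+\frac1\eps\,v(x,t/\eps^2),
\end{equation}
with $v$ a Gaussian field of Ornstein--Uhlenbeck (OU) type. Without inertia the limit
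$\eps\to0$ is the Stratonovich equation of Wong and Zakai \cite{WZ}. With inertia,
formal analysis \cite{KPS} predicts three limits, according as $\gamma<2$, $\gamma=2$ or
$\gamma>2$. Pavliotis and Stuart \cite{PS} proved this, with strong rates, for
infinite dimensional noise. They assume that $v$ is $C^1$ in space, that its modes are
$C^2$ (or $C^3$ if $\gamma\ge2$), and that several series converge. They point out that
these conditions are not sharp.

The closest later result known to us is that of Cerrai, Flandoli and Xie \cite{CFX}.
It allows state dependent friction, as \cite{HMVW} does for white noise, and any
limiting ratio of the two times. It gives convergence in probability for finitely many
modes of class $C^2$. The fields used to model turbulence, however, are only H\"older
continuous. For tracers without inertia, Fannjiang \cite{Fa} obtained white noise
limits of spatially regularized fields of this kind. Rough fields with a fixed
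correlation time are studied in \cite{CHR,LP}.

The purpose of this paper is to find the regularity that the limit theorem for
\eqref{e:intro} requires. We measure it by the spatial H\"older exponent $\rho$ of the
covariance of $v$. For a homogeneous field, $\rho$ is twice the mean square H\"older
exponent of $v$ itself. The critical values are as follows.
\begin{center}
\begin{tabular}{l|cc}
 & $0<\gamma<2$ & $\gamma\ge2$\\ \hline
general fields & $\gamma/2$ & $1$\\
Lipschitz elliptic diffusion matrix & $\gamma/(4-\gamma)$ & $1$
\end{tabular}
\end{center}
Above the critical value the limit of \cite{PS} persists, with an error bounded by a
power of $\eps$. Below it there are fields for which the particle escapes to infinity.
In the first column the positive statement concerns limits of smooth approximations
with diffuse initial data; in the second it concerns all solutions. In particular the
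It\^o regime of a rough field need not extend to $\gamma=2$. In the elliptic class with
$\rho<1$ it ends at $\gamma=4\rho/(1+\rho)$.

In section \ref{s:res} we describe the model and state the theorems. Section
\ref{s:pre} contains preliminary estimates, and section \ref{s:drift} identifies the
drift correction. The convergence theorems are proved in section \ref{s:proofs}, with
one estimate deferred to the appendix. Section \ref{s:sharp} contains the
counterexamples, section \ref{s:app} an application, and section \ref{s:conc} some
concluding remarks.

\section{Description of the Model and Statement of Main Results}\label{s:res}

\subsection{The Model}
Fix $T,\tau_0,\gamma>0$, numbers $\alpha_k\ge1$ and vector fields $\sigma_k$ on $\R^d$,
$k\ge1$. Put
\[
\delta=\eps^2,\qquad \mu=\tau_0\eps^\gamma,\qquad
\kappa=\frac{\delta}{\delta+\mu},\qquad \theta_k=\frac\delta{\alpha_k}.
\]
We study, on $[0,T]$,
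\begin{subequations}\label{e:main}
\begin{gather}
\dot x=y,\qquad \mu\dot y=b(x)-y+u(x,t),\qquad
u(x,t)=\sum_k\sigma_k(x)\xi_k(t),\\
\theta_k\,d\xi_k=-\xi_k\,dt+dW_k .
\end{gather}
\end{subequations}
The $W_k$ are independent Brownian motions and the $\xi_k$ are independent and
stationary. This is the model of \cite{PS}, where
$\sigma_k=\sqrt{\lambda_k}\,h_k\phi_k/\alpha_k$. Any positive lower bound on the
$\alpha_k$ can be made equal to $1$ by rescaling $\eps$, $\tau_0$ and the field. We
regard $\sigma$ as the matrix with columns $\sigma_k$ and write $a=\sigma\sigma^T$.
The drift $b$ is Lipschitz. The initial data $(x_0,y_0)$ may depend on $\eps$, and each
of their moments is bounded uniformly in $\eps$.

The covariance of $u$ is $\delta^{-1}R(x,x',|t-t'|/\delta)$, where
\[
R(x,x',t)=\frac12\sum_k\alpha_ke^{-\alpha_kt}\,\sigma_k(x)\otimes\sigma_k(x').
\]
Our assumption on the field is that, for some $\rho\in(0,2]$,
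\begin{equation}\label{e:H}
\|R(\cdot,\cdot,t)\|_{C^\rho(\R^{2d})}\le Ke^{-t},\qquad t\ge0.
\end{equation}
Here $C^\rho$ consists of bounded functions that are $\rho$--H\"older if $\rho\le1$,
and that have a bounded $(\rho-1)$--H\"older gradient if $\rho>1$.

Under \eqref{e:H} the trajectories need not be unique. A \emph{solution} is any
continuous process $(x,y)$ that satisfies \eqref{e:main} and is adapted to a filtration
$(\mathcal F_t)$ for which $W$ is a Brownian motion and $\xi(0)$ is
$\mathcal F_0$--measurable.

Let $\varphi_\ell$ be a smooth mollifier supported in the ball of radius $\ell$, and
let $\sigma^\ell=\sigma*\varphi_\ell$. With $\sigma^{1/n}$ in place of $\sigma$ there is
a unique solution. A \emph{regular solution} is a limit in law of these solutions,
jointly with the noise, along a subsequence $n\to\infty$ with $\eps$ fixed. Such limits
exist, since Lemma \ref{l:crude} below gives tightness, and they are solutions. When the
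field is locally Lipschitz, the unique solution is regular.

We call the initial data \emph{diffuse} if they are independent of the noise and have a
density $\pi_0$ with $\log\|\pi_0\|_\infty\le C\eps^{-\gamma/2}$. Thus it is enough to
spread a deterministic initial condition over an exponentially small ball.

\subsection{Statement of Main Results}
For $\gamma<2$ let $B=0$. For $\gamma\ge2$ and $\rho>1$ let
$D_i=\sum_j\partial_{x_j}R_{ij}$ and
\[
B(x)=\int_0^\infty(1-e^{-t/\tau_0})D(x,x,t)\,dt\quad(\gamma=2),\qquad
B(x)=\int_0^\infty D(x,x,t)\,dt\quad(\gamma>2).
\]
For smooth fields these are the corrections of \cite{PS}, namely
$\sum_k\frac{(\sigma_k\cdot\nabla)\sigma_k}{2(1+\tau_0\alpha_k)}$ and
$\frac12\sum_k(\sigma_k\cdot\nabla)\sigma_k$. The limiting equation is
\begin{equation}\label{e:lim}
dX=(b+B)(X)\,dt+\sigma(X)\,dW,\qquad X_0=x_0.
\end{equation}
We say that \emph{the limit theorem holds with rate $\varsigma$} if, for all $p\ge1$
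and $\eta>0$,
\begin{equation}\label{e:LT}
\Big\|\sup_{t\le T}\Big|x_t-x_0-\int_0^t(b+B)(x_s)\,ds-\int_0^t\sigma(x_s)\,dW_s
\Big|\Big\|_{L^p}\le C_{p,\eta}\,\eps^{\varsigma-\eta}.
\end{equation}

\begin{theorem}\label{t:one}
Assume \eqref{e:H} with $\rho\in(1,2]$. For every $\gamma>0$ and every solution, the
limit theorem holds with rate $\min\{\rho-1,\gamma/2,|\gamma-2|\}$, the last entry
being omitted when $\gamma=2$.
\end{theorem}

\begin{theorem}\label{t:two}
Let $\gamma<2$ and assume \eqref{e:H} with $\rho\le1$. The limit theorem holds, with a
positive rate depending only on $\gamma$ and $\rho$, in each of the following cases:
\begin{itemize}
\item[(a)] $\rho>2/(4-\gamma)$, for every solution;
\item[(b)] $\rho>\gamma/2$, for every regular solution with diffuse data;
\item[(c)] $\rho>\gamma/(4-\gamma)$, for every regular solution with diffuse data,
provided that $b$ is bounded and $a$ is Lipschitz and uniformly positive definite.
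\end{itemize}
\end{theorem}

\begin{corollary}\label{c:conv}
Suppose that \eqref{e:LT} holds with $\varsigma>0$.
\begin{itemize}
\item[(i)] If $B$ and $a^{1/2}$ are Lipschitz then, on an extension of the probability
space, there is a process $X$ with the law of the solution of \eqref{e:lim} such that
$\|\sup_{t\le T}|x_t-X_t|\|_{L^p}\le C_{p,\eta}\eps^{\varsigma-\eta}$. If $B$ and
$\sigma$ are Lipschitz, the latter in Hilbert--Schmidt norm, one can take for $X$ the
solution driven by $W$.
\item[(ii)] If $x_0$ converges in law, the processes $x$ are tight in $C([0,T];\R^d)$
and every limit point is a weak solution of \eqref{e:lim}. They converge in law
whenever \eqref{e:lim} is unique in law.
\end{itemize}
\end{corollary}

The next theorem shows that the exponents in Theorem \ref{t:one} for $\gamma\ge2$, and
in Theorem \ref{t:two}(b) and (c), cannot be lowered.

\begin{theorem}\label{t:sharp}
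Let $b=0$ and $\gamma_*=\min\{\gamma,2\}$.
\begin{itemize}
\item[(i)] If $\rho<\gamma_*/(4-\gamma_*)$, there are a homogeneous field on $\R^2$
satisfying \eqref{e:H}, with $a$ a positive constant multiple of the identity, and a
sequence $\eps_n\to0$, along which $|x_T|\to\infty$ in probability for every solution.
\item[(ii)] If $\gamma<2$ and $\rho<\gamma/2$, there are a field on $\R^3$ satisfying
\eqref{e:H}, with $a^{1/2}$ Lipschitz, diffuse initial data, and a sequence
$\eps_n\to0$, along which the solution is unique and $|x_T|\to\infty$ in probability.
\end{itemize}
\end{theorem}

\subsection{Remarks on the Convergence Theorems}
When $\rho=2$, both $\sigma$ and $B$ are Lipschitz. Theorem \ref{t:one} and Corollary
\ref{c:conv}(i) then give strong convergence at rates at least as good as those of
\cite{PS}. For smaller $\rho$ the modes need not be differentiable. For a homogeneous
field $a$ and $B$ are constant, so Corollary \ref{c:conv}(i) always applies.

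The exponents have a simple explanation. A particle of speed $V$ travels a distance
$\ell=V\delta$ in one correlation time. Modes of wavelength $\ell$ induce a drift of
size $\kappa\ell^{\rho-1}$, and shorter modes are averaged out by the motion. For
$\gamma\ge2$ we have $\kappa\asymp1$, and the critical exponent is $1$. For $\gamma<2$
and an elliptic field, $V\asymp\mu^{-1/2}$, and the drift $\ell^\rho/\sqrt\mu$ vanishes
exactly when $\rho>\gamma/(4-\gamma)$. If the field can be weak, the worst case is
$V\asymp1$, which gives $\delta^\rho/\mu$ and the exponent $\gamma/2$.

In the proofs we split the field into a smooth part and a small rough part. The smooth
part is treated by Gaussian integration by parts (the Furutsu--Novikov formula
\cite{No}), so that its drift is expressed through the covariance. For the rough part
we reverse time. The flow contracts phase volume at the rate $d/\mu$ however rough the
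field is, and this limits the correlation between the particle and the noise. This step
combines the forward--backward decomposition of Lyons and Zheng \cite{LZ} with
F\"ollmer's entropy approach to time reversal \cite{Fo}. In case (c) the entropy is taken
relative to a local equilibrium, as in Yau's method \cite{Ya}. Selecting solutions by
their effect on volume is in the spirit of DiPerna and Lions \cite{DL}. The
counterexamples use the familiar fact that fast rotations generate drifts; compare
\cite{Su}.

\section{Preliminary Results}\label{s:pre}

We write $Y\prec A$, or $Y=O_\prec(A)$, if $\|Y\|_{L^p}\le C_{p,\eta}\eps^{-\eta}A$ for
all $p\ge1$, $\eta>0$ and small $\eps$, uniformly in any time parameters. Such bounds
can be multiplied. They are preserved by conditional expectations, by averages in time,
and by maxima over polynomially many terms. A quantity is \emph{negligible} if it is
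$O_\prec$ of every power of $\eps$. The letter $M$ denotes a fixed large exponent.
Constants depend on the field only through the bounds assumed for it. We set
\[
h=\rho/2,\qquad L=\delta\log^2\eps,\qquad \E_s=\E[\,\cdot\mid\mathcal F_s].
\]

\subsection{Estimates on the Colored Noise}
For a family $g=(g_k)$ of vector fields let
$\|g\|^2=\sup_x\sum_k\alpha_k|g_k(x)|^2$. The sum
$\sum_k\alpha_k|\sigma_k(x)-\sigma_k(x')|^2$ is a mixed second difference of
$2\operatorname{tr}R(\cdot,\cdot,0)$, so it is at most $C|x-x'|^\rho$. Hence, for
$\ell\le1$,
\begin{equation}\label{e:moll}
\|\sigma^\ell\|\le C,\qquad \|\sigma-\sigma^\ell\|\le C\ell^h,\qquad
\|\nabla^j\sigma^\ell\|\le C\ell^{h-j}\quad(j=1,2).
\end{equation}

\begin{lemma}\label{l:gauss}
Let $G$ be a centered Gaussian field on $\R^N$ such that $\E|G(z)|^2\le A^2$ and
$\E|G(z)-G(z')|^2\le A^2\eps^{-M}|z-z'|^\nu$ for $|z-z'|\le1$, where $\nu>0$. Then
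$\sup_z(1+|z|)^{-\eta}|G(z)|\prec A$ for every $\eta>0$. In particular $G(Z)\prec A$
for every random point $Z\prec\eps^{-M}$, however it depends on $G$.
\end{lemma}
\begin{proof}
On a cube of side $\eps^{M/\nu}$, Kolmogorov's criterion gives
$\|\sup|G|\|_{L^p}\le C_pA$. Sum the $p$th powers over a partition into such cubes, with
the weight $(1+|z|)^{-\eta p}$. For $\eta p>N$ the result is at most
$C_p\eps^{-MN/\nu}A^p$, and $p$ is arbitrary. For the last claim take $\eta$ small.
\end{proof}

Suppose that $\|g\|\le A$ and that the H\"older constant of $g$, in the same norm, is at
most $\eps^{-M}A$. Since $\E\xi_k^2=\alpha_k/2\delta$, the lemma gives
\begin{equation}\label{e:field}
\sum_kg_k(X)\xi_k(t)\prec\frac A\eps,\qquad
\sup_{t\le T}\Big|\sum_k\theta_kg_k(X_t)\xi_k(t)\Big|\prec\eps A
\end{equation}
whenever $X\prec\eps^{-M}$ and $\sup_t|X_t|\prec\eps^{-M}$. For the second bound we apply
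the lemma in the variables $(x,t)$, using
$\theta_k^2\E|\xi_k(t)-\xi_k(s)|^2\le|t-s|$. Because
$e^{-L/\theta_k}\le e^{-\log^2\eps}$, inserting the factors $e^{-L/\theta_k}$ in these
sums makes them negligible.

\subsection{The Integral Formulation}
Let $\psi(t)=1-e^{-t/\mu}$. Then $\psi(t)\prec\kappa$ for $t\le L$. Variation of
constants gives, for $s\le t$,
\begin{align}
y_t&=e^{-t/\mu}y_0+\frac1\mu\int_0^te^{-(t-r)/\mu}\,[b(x_r)+u(x_r,r)]\,dr,
\label{e:y}\\
x_t&=x_s+\mu\psi(t-s)y_s+\int_s^t\psi(t-r)\,[b(x_r)+u(x_r,r)]\,dr.\label{e:x}
\end{align}

\begin{lemma}\label{l:crude}
For every solution, $\sup_t|x_t|$, $y_t$ and $u(x_t,t)$ are $O_\prec(\eps^{-1})$, and
$x_t-x_s\prec\eps$ for $|t-s|\le L$. The bounds hold uniformly in $n$ for the fields
$\sigma^{1/n}$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:gauss}, $|u(x,t)|\le Z_t(1+|x|)^{1/2}\le Z_t^2+1+|x|$ with
$Z_t\prec\eps^{-1}$. So \eqref{e:x} and Gronwall's lemma give
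$\sup|x|\prec\eps^{-2}$. Now \eqref{e:field} gives $u(x_t,t)\prec\eps^{-1}$. A second use
of Gronwall's lemma, followed by \eqref{e:y}, gives the rest. Mollification preserves
\eqref{e:H}.
\end{proof}

\begin{lemma}\label{l:fluct}
If $F$ is progressively measurable and $F_r\prec A$ on $[t_0,t_1]\subset[L,T]$, then
\[
\sup_{t_0\le t\le t_1}\Big|\int_{t_0}^t(F_r-\E_{r-L}F_r)\,dr\Big|
\prec A\big(\delta+\sqrt{\delta(t_1-t_0)}\big).
\]
\end{lemma}
\begin{proof}
Divide the interval into blocks of length $L$. The integral of the absolute value over
a block is $O_\prec(\delta A)$. The integrals over the even blocks are martingale
differences, and so are those over the odd blocks. Apply Burkholder's inequality to
both sums, and bound the incomplete block by the maximum over all blocks.
\end{proof}

\subsection{Bounds Obtained by Time Reversal}\label{s:rev}
In this subsection $(x,y)$ is the solution for the smooth field $\sigma^{1/n}$, with
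diffuse data. All bounds are uniform in $n$.

Put $d\widehat W=2\xi\,dt-dW$, so that $\theta_kd\xi_k=\xi_kdt-d\widehat W_k$. The OU
process is reversible. Hence $\widehat W$, read backward from $T$, is a Brownian motion
for the backward filtration of $\xi$. We consider $\ell^2$--valued integrands $F_t$ that
are finite sums of terms $g(x_t)^Tc_t$. Here $g$ is smooth with $\|g\|<\infty$, and $c_t$
is a continuous semimartingale which is a function of $(x_t,y_t,\xi(t))$. Riemann sums
with right endpoints show that the backward It\^o integral of $F$ is
\begin{equation}\label{e:N}
N_t(F)=\int_t^TF\cdot(2\xi\,dr-dW)-\sum_k\int_t^Td[F_k,W_k].
\end{equation}

\begin{lemma}\label{l:rev}
Let $\Phi(x,y,\xi)$ satisfy $\int e^\Phi dx\,dy\le1$ for every $\xi$, and let $S$ be an
integrand as above. Put $\Phi_t=\Phi(x_t,y_t,\xi(t))$ and
\begin{equation}\label{e:Hdef}
H=\log\|\pi_0\|_\infty+\frac{dT}\mu-\Phi_T-N_0(S)+\frac12\int_0^T|S|^2dt.
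\end{equation}
For every integrand $G=G(x_t,y_t)$ of finite variation and every constant $\lambda>0$,
\begin{equation}\label{e:rev}
\sup_{t\le T}\Big|\int_0^tG\cdot\xi\,dr\Big|\le
C\Big(\int_0^T|G\cdot S|\,dr+\lambda\int_0^T|G|^2dr+\frac{H_++\Xi}\lambda\Big),
\end{equation}
where $\Xi\prec1$ and $C$ is an absolute constant.
\end{lemma}
\begin{proof}
For fixed $\xi$, the map $(x_0,y_0)\mapsto(x_T,y_T)$ is a bijection with Jacobian
$e^{-dT/\mu}$, by Liouville's formula. Let $\mathbb L$ be the $\sigma$--finite measure on
paths under which $\xi$ has its usual law, $(x_T,y_T)$ is independent of $\xi$ with
Lebesgue measure as its distribution, and the equation is solved backward. Then the law
$\mathbb P$ of our process satisfies $\mathbb P\le\|\pi_0\|_\infty e^{dT/\mu}\mathbb L$.

The measure $e^{\Phi_T}\mathbb L$ has mass at most $1$. Under it $(x,y,\xi)$ is backward
adapted and $\widehat W$ is a backward Brownian motion. Since $\mathbb P$ is absolutely
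continuous with respect to it, its backward integrals agree with \eqref{e:N}. Define
\[
\mathbb Q=\exp\Big(\Phi_T+N_0(S)-\frac12\int_0^T|S|^2\Big)\mathbb L,\qquad
Z=\sup_t\Big\{N_t(G)-\int_t^T\big(G\cdot S+\tfrac12|G|^2\big)\Big\}.
\]
Then $\mathbb Q$ has mass at most $1$ and $\mathbb P\le e^H\mathbb Q$. Stop $G$ at the
first backward time at which the braces reach a level $z>0$, and call the result $G'$.
The exponential of the integral of $S+G'$ is a backward supermartingale, so
$\mathbb Q(Z\ge z)\le e^{-z}$. Hence
$\E e^{Z/2-H}\le\int e^{Z/2}d\mathbb Q\le2$, which gives $(Z-2H)_+\prec1$.

Apply this to $\pm\lambda G$ to bound $\sup_t|N_t(G)|$ by the right side of
\eqref{e:rev}. The forward exponential supermartingale gives the same bound for
$\sup_t|\int_0^tG\cdot dW|$. Finally the bracket in \eqref{e:N} vanishes for $G$, so
$2\int_t^TG\cdot\xi\,dr=\int_t^TG\cdot dW+N_t(G)$.
\end{proof}

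\begin{corollary}\label{c:rev}
For $1/n\le\ell\le1$,
\begin{equation}\label{e:high}
\sup_{t\le T}\Big|\int_0^t(\sigma^{1/n}-\sigma^\ell)(x_r)\,\xi(r)\,dr\Big|
\prec\frac{\ell^h}{\sqrt\mu}.
\end{equation}
The same holds for regular solutions, with $\sigma$ in place of $\sigma^{1/n}$. If $b$
is bounded, then also $\int_0^T|y|^2dt\prec1/\mu$.
\end{corollary}
\begin{proof}
Take $S=0$ and $\Phi=-(2d+1)\log(1+|x|+|y|)-C$. By Lemma \ref{l:crude},
$H_+\prec1/\mu$. For \eqref{e:high}, let $G$ be a row of $\sigma^{1/n}-\sigma^\ell$ and
$\lambda=\ell^{-h}\mu^{-1/2}$. The estimate passes to limits in law by Fatou's lemma.
For the last claim let $G=\sigma^{1/n}(x)^Ty$ in the identity
\[
\frac\mu2|y_T|^2+\int_0^T|y|^2dt=\frac\mu2|y_0|^2+\int_0^T(y\cdot b+G\cdot\xi)\,dt.
\]
Since $|G|\le C|y|$, we can use \eqref{e:rev} with $\lambda$ a small constant and absorb
$\lambda\int|G|^2$ on the left.
\end{proof}

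\section{Drift Corrections to the It\^o Integral}\label{s:drift}

In this section $(x,y)$ is an arbitrary solution. Let $g$ be a family of smooth vector
fields, which may depend on $\eps$. Define $R^g$ and $D^g$ as $R$ and $D$, with $g$ in
place of $\sigma$, and put
\[
U(x,t)=\sum_kg_k(x)\xi_k(t),\qquad
B^g(x)=\int_0^\infty\psi(\delta t)\,D^g(x,x,t)\,dt .
\]
We assume that, for some $\omega,\Lambda,\Gamma\in[\eps^M,\eps^{-M}]$ and a fixed $c>0$,
\begin{equation}\label{e:adm}
\begin{gathered}
\|g\|\le C,\qquad\|\sigma-g\|\le\omega,\qquad\|\nabla g\|\le\Lambda,\qquad
\|\nabla^2g\|\le\eps^{-M},\\
|\nabla_xR^g(x,x',t)|\le\Gamma e^{-t},\qquad \Ku:=\kappa\eps\Lambda\le C\eps^c.
\end{gathered}
\end{equation}
Since $\int_0^\infty\psi(\delta t)e^{-t}dt=\kappa$, we have $|B^g|\le C\kappa\Gamma$. We
first separate the It\^o integral from the drift.

\begin{proposition}\label{p:ito}
Under \eqref{e:adm},
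\[
\sup_{t\le T}\Big|\int_0^tU(x_r,r)\,dr-\int_0^t\sigma(x_r)\,dW_r
-\int_L^{t\vee L}\E_{r-L}U(x_r,r)\,dr\Big|\prec\omega+\eps^h .
\]
\end{proposition}
\begin{proof}
The interval $[0,L]$ contributes $O_\prec(\eps)$. For $r\ge L$ write
$\tilde x_r=x_{r-L}$ and $\tilde y_r=y_{r-L}$, and let
\[
\bar u(x,r)=\sum_k\sigma_k^\eps(x)\xi_k(r),\qquad
V(x,r)=\sum_k\theta_k\sigma_k^\eps(x)\xi_k(r).
\]
It\^o's formula for $V(\tilde x_r,r)$ gives
\begin{gather*}
U(x_r,r)\,dr=\sigma^\eps(\tilde x_r)\,dW_r-dV(\tilde x_r,r)+F_r\,dr,\\
F_r=U(x_r,r)-\bar u(\tilde x_r,r)+(\tilde y_r\cdot\nabla)V(\tilde x_r,r).
\end{gather*}
We use \eqref{e:moll}, \eqref{e:field} and Lemma \ref{l:crude}. First,
$\sup_r|V(\tilde x_r,r)|\prec\eps$. Next,
$\sigma^\eps(\tilde x_r)-\sigma(x_r)\prec\eps^h$ in Hilbert--Schmidt norm, so by the
Burkholder--Davis--Gundy inequality the two stochastic integrals differ by
$O_\prec(\eps^h)$. Finally,
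\[
(U-\bar u)(x_r,r)\prec\eps^{-1}(\omega+\eps^h),\qquad
\nabla\bar u\prec\eps^{h-2},\qquad \nabla V\prec\eps^h,
\]
and therefore $F_r\prec\eps^{-1}(\omega+\eps^h)$. By Lemma \ref{l:fluct} we may replace
$F_r$ by $\E_{r-L}F_r$, at a cost $O_\prec(\omega+\eps^h)$. The last two terms of $F_r$
are linear in $\xi(r)$, with $\mathcal F_{r-L}$--measurable coefficients. Their
conditional expectations carry the factors $e^{-L/\theta_k}$ and are negligible.
\end{proof}

\begin{proposition}\label{p:mean}
Assume \eqref{e:adm}. Suppose that $y_t\prec\Delta/\delta$, where
$\kappa\eps(\omega+\delta)\le C\Delta$, and that for some $\nu\in[0,1]$
\[
|D^g(x,x',t)-D^g(z,z,t)|\le\Gamma'e^{-t}(|x-z|+|x'-z|)^\nu .
\]
Then, for $t\ge L$,
\begin{equation}\label{e:mean}
\E_{t-L}U(x_t,t)=B^g(x_{t-L})+
O_\prec\big(\kappa\Lambda(\omega+\delta)+\kappa\Gamma\,\Ku+\kappa\Gamma'\Delta^\nu\big).
\end{equation}
\end{proposition}
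By Lemma \ref{l:crude} we can always take $\Delta=\eps$. We can also always take
$\nu=0$ and $\Gamma'=C\Gamma$.

\begin{proof}
Put $s=t-L$. We first replace $x$ by a smooth functional of the noise. For
$r\in[s,t]$ let $X_r^0=x_s$ and
\[
X_r^{j+1}=x_s+\mu\psi(r-s)y_s+\int_s^r\psi(r-r')\,[b(x_s)+U(X^j_{r'},r')]\,dr'.
\]
By induction $X_r^j-x_s\prec\eps$, so \eqref{e:field} applies at these points and on the
segments joining them to $x_r$. Subtract the recursion from \eqref{e:x}. We have
$b(x_r)-b(x_s)\prec\eps$, $u-U\prec\omega/\eps$ and $\nabla U\prec\Lambda/\eps$. Thus a
bound $x-X^j\prec A$ on $[s,t]$ implies
$x-X^{j+1}\prec\kappa\eps(\omega+\delta)+\Ku\,A$. Since $\Ku\le C\eps^c$, there is a
fixed $J$ with
\[
x_r-X_r^j\prec\kappa\eps(\omega+\delta),\qquad j=J-1,\,J.
\]
For these two values of $j$ we have $X^j_r-x_s\prec\Delta$. Moreover, with $X=X_t^J$,
\begin{equation}\label{e:repl}
U(x_t,t)-U(X,t)\prec\kappa\Lambda(\omega+\delta).
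\end{equation}

Write $\xi_k(r)=e^{-(r-s)/\theta_k}\xi_k(s)+\tilde\xi_k(r)$. The Gaussian processes
$\tilde\xi_k$ are independent of $\mathcal F_s$, and
\[
C_k(r):=\E\,\tilde\xi_k(r)\tilde\xi_k(t)
=\frac1{2\theta_k}\big(e^{-(t-r)/\theta_k}-e^{-(t+r-2s)/\theta_k}\big).
\]
Let $\partial_k$ be the derivative with respect to the path $\tilde\xi_k$ in the
direction $C_k$. The terms $\xi_k(s)$ make a negligible contribution to $U(X,t)$. Gaussian
integration by parts in the variable $\tilde\xi_k(t)$ therefore gives, up to a negligible
error,
\begin{equation}\label{e:ibp}
\E_sU(X,t)=\E_s\sum_k(\partial_kX\cdot\nabla)g_k(X).
\end{equation}
Differentiating the recursion, we get $\partial_kX^0=0$ and
\[
\partial_kX_r^{j+1}=\int_s^r\psi(r-r')\big[g_k(X^j_{r'})C_k(r')
+\nabla U(X^j_{r'},r')\,\partial_kX^j_{r'}\big]dr'.
\]
These derivatives have all moments, and the series in \eqref{e:ibp} converges absolutely
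by the Cauchy--Schwarz inequality. This justifies the integration by parts.

Consider the tensor $\Sigma_r^j=\sum_k\nabla g_k(X)\otimes\partial_kX_r^j$. Since
$t+r'-2s\ge L$, we have, up to a negligible error,
\[
\sum_k\nabla g_k(X)\otimes g_k(X^j_{r'})\,C_k(r')
=\delta^{-1}\nabla_xR^g\big(X,X^j_{r'},(t-r')/\delta\big).
\]
So $\Sigma^{j+1}_r$ is the integral of $\psi(r-r')$ times this kernel, which is
$O_\prec(\kappa\Gamma)$, plus a term that is $O_\prec(\Ku)$ times the bound for
$\Sigma^j$. By induction $\Sigma^j\prec\kappa\Gamma$. The series in \eqref{e:ibp} is a
contraction of $\Sigma_t^J$, and hence equals
\[
\int_s^t\psi(t-r)\,\delta^{-1}D^g\big(X,X_r^{J-1},(t-r)/\delta\big)\,dr
+O_\prec(\kappa\Gamma\,\Ku).
\]
Replacing both spatial arguments by $x_s$ costs $O_\prec(\kappa\Gamma'\Delta^\nu)$. What
remains is $B^g(x_s)$, up to a negligible tail. With \eqref{e:repl} this proves
\eqref{e:mean}.
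\end{proof}

\section{Proofs of the Convergence Theorems}\label{s:proofs}

\begin{lemma}\label{l:red}
If $B$ is bounded, $\varsigma>0$ and
\begin{equation}\label{e:red}
\sup_{t\le T}\Big|\int_0^tu(x_r,r)\,dr-\int_0^tB(x_r)\,dr-\int_0^t\sigma(x_r)\,dW_r\Big|
\prec\eps^\varsigma,
\end{equation}
then the limit theorem holds with rate $\min\{\varsigma,\gamma/2\}$.
\end{lemma}
\begin{proof}
The process $z=x+\mu y$ satisfies $\dot z=b(x)+u(x,t)$. Since $\mu\dot x=z-x$, we have
$\sup_{[0,t]}|x|\le|x_0|+\sup_{[0,t]}|z|$. Gronwall's lemma and \eqref{e:red} give
$\sup|x|\prec1$. It remains to bound
\[
\mu y_t=e^{-t/\mu}\mu y_0+\int_0^te^{-(t-r)/\mu}dz_r .
\]
The drift $b+B$ contributes $O_\prec(\mu)$. The remainder in \eqref{e:red} contributes
$O_\prec(\eps^\varsigma)$, by an integration by parts. The stochastic convolution is
$O_\prec(\sqrt\mu)$ uniformly on each interval $[j\mu,(j+1)\mu]$, by the
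Burkholder--Davis--Gundy inequality, and hence on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Take $g=\sigma^\delta$. Then $R^g$ is a mollification of $R$ in both variables. The
assumptions of section \ref{s:drift} hold with
\[
\omega=C\eps^\rho,\quad\Lambda=C\eps^{\rho-2},\quad\Gamma=\Gamma'=C,\quad
\nu=\rho-1,\quad\Delta=\eps,\quad\Ku\le C\eps^{\rho-1}.
\]
By \eqref{e:field}, $(u-U)(x_t,t)\prec\eps^{\rho-1}$. The errors in Propositions
\ref{p:ito} and \ref{p:mean} are also $O_\prec(\eps^{\rho-1})$, because $h\ge\rho-1$.

Let $B^\sigma(x)=\int_0^\infty\psi(\delta t)D(x,x,t)\,dt$. Since $D$ is
$(\rho-1)$--H\"older, $B^g(x_{t-L})-B^\sigma(x_t)\prec\eps^{\rho-1}$. For $\gamma=2$ we
have $B^\sigma=B$. For $\gamma<2$ we have $|B^\sigma|\le C\kappa\le C\eps^{2-\gamma}$.
For $\gamma>2$ we have
$|B^\sigma-B|\le C\int_0^\infty e^{-\delta t/\mu}dt\le C\eps^{\gamma-2}$. Now apply Lemma
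\ref{l:red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Take $g=\sigma^\ell$ with $\ell=\eps^q$. Then $\omega=C\ell^h$, $\Lambda=C\ell^{h-1}$,
$\Gamma=C\ell^{\rho-1}$ and $\kappa\asymp\eps^{2-\gamma}$. Put
$e(q)=2-\gamma-q(1-\rho)$, so that
\[
\kappa\Gamma\asymp\kappa\Lambda\omega\asymp\eps^{e(q)},\qquad
\Ku\asymp\eps^{e(q)+1-qh}.
\]
Suppose that both exponents are positive. Propositions \ref{p:ito} and \ref{p:mean},
with $\nu=0$, then give
\[
\sup_t\Big|\int_0^tU(x_r,r)\,dr-\int_0^t\sigma(x_r)\,dW_r\Big|
\prec\eps^{e(q)}+\eps^{qh}+\eps^h.
\]

(a) At $q=1/h$ both exponents equal $4-\gamma-2/\rho>0$. Take $q$ slightly larger. Then
$(u-U)(x_t,t)\prec\eps^{qh-1}$ by \eqref{e:field}, and $qh-1>0$.

(b) At $q=\gamma/\rho$ we have $e(q)=2-\gamma/\rho>0$ and $1-qh=1-\gamma/2>0$. Take $q$
slightly larger. By Corollary \ref{c:rev} the time integral of $u-U$ is
$O_\prec(\eps^{qh-\gamma/2})$ uniformly in $t$, and $qh-\gamma/2>0$.

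In both cases \eqref{e:red} holds with $B=0$ and a positive exponent. In case (c),
\eqref{e:red} is the content of Proposition \ref{p:ell} in the appendix. Lemma
\ref{l:red} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conv}]
The martingale $\int\sigma(x)dW$ has bracket $\int a(x)dt$. On an extension of the
probability space it therefore equals $\int a^{1/2}(x)d\widetilde W$ for a Brownian
motion $\widetilde W$ \cite[Ch.~II, \S7]{IW}. Let $X$ solve
$dX=(b+B)(X)dt+a^{1/2}(X)d\widetilde W$ with $X_0=x_0$, or \eqref{e:lim} itself when
$\sigma$ is Lipschitz. Then (i) follows from \eqref{e:LT}, the
Burkholder--Davis--Gundy inequality and Gronwall's lemma.

For (ii), \eqref{e:LT} and Gronwall's lemma bound the moments of $\sup|x|$ uniformly. So
$x$ differs by $o(1)$ from a tight family of semimartingales. Since $a$ and $b+B$ are
continuous, every limit point solves the martingale problem for \eqref{e:lim}.
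\end{proof}

\section{Optimality of the Exponents}\label{s:sharp}

Throughout this section $b=0$, $\alpha_k=1$ and $\bar\mu=\mu+\delta$. Let $O(\vartheta)$
be the rotation of $\R^2$ by the angle $\vartheta$. The two columns of $s\,O(px_1)$, with
$p\ge1$, form a pair of modes. Their contribution to $R$ is
$\frac12e^{-t}s^2O(p(x_1-x_1'))$, whose $C^\rho$ norm is at most $Cs^2p^\rho e^{-t}$.
Their contribution to $B^g$ is the constant vector $\frac12\kappa s^2p\,e_2$. The next
lemma shows that this drift is realized when the particle travels slightly less than one
wavelength in a correlation time.

\begin{lemma}\label{l:blow}
Let $d=2$, $c>0$, and let $\eps\to0$ along a sequence. The field may depend on $\eps$,
with \eqref{e:H} holding uniformly. Let $\max\{s,\sqrt{\bar\mu}\}\le CA$, $A\le C$ and
$p=\eps^c\sqrt{\bar\mu}/(A\delta)$. Suppose that there is $g$ with $\|g\|\le CA$ for which
the bounds on $g$, $R^g$ and $D^g$ in section \ref{s:drift} hold with
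\[
\omega=C\delta,\qquad\Lambda=Csp,\qquad\Gamma=Cs^2p,\qquad\Gamma'=Cs^2p^2,\qquad\nu=1.
\]
Suppose also that $B^g=\beta e_2$ is constant, where $\beta\asymp\kappa s^2p$ grows at
least like a negative power of $\eps$. Then $|x_T|\to\infty$ in probability.
\end{lemma}
\begin{proof}
Since $\kappa=\delta/\bar\mu$, we have
$\Ku\le C\eps^{1+c}/\sqrt{\bar\mu}\le C\eps^c$ and $\beta\le CA/\sqrt{\bar\mu}$. By
Proposition \ref{p:mean} with $\nu=0$, $\E_{t-L}U(x_t,t)\prec\beta$. Also
$U\prec A/\eps$ and $u-U\prec\eps$.

We claim that $y_t\prec A/\sqrt{\bar\mu}$. For $\gamma\ge2$ this follows at once from
\eqref{e:y}. For $\gamma<2$, the times $r<t-\mu\log^2\eps$ in \eqref{e:y} are negligible,
and the times $r<L$ contribute $O_\prec(A\eps/\mu)$. To the remaining times we apply
Lemma \ref{l:fluct}, with $F_r=e^{-(t-r)/\mu}U(x_r,r)$. This gives
$O_\prec(A/\sqrt\mu+\beta)$ and proves the claim.

We may therefore use Proposition \ref{p:mean} again, with $\nu=1$ and
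$\Delta=A\delta/\sqrt{\bar\mu}=\eps^c/p$. We obtain
$\E_{t-L}U(x_t,t)=\beta e_2+O_\prec(\eps+\eps^c\beta)$. By Lemma \ref{l:fluct},
\[
x_T+\mu y_T=x_0+\mu y_0+\int_0^Tu(x_t,t)\,dt=T\beta e_2+O_\prec(1+\eps^c\beta).
\]
Since $\mu y_T\prec1$, the first term dominates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(i) For $\eps=\eps_n$ set $A=1$, $p_n=\eps^c\sqrt{\bar\mu}/\delta$ and
$s_n^2=\eps^cp_n^{-\rho}$. Then
\[
\kappa s_n^2p_n\asymp\eps^{\,c(2-\rho)+2\rho-\gamma_*(1+\rho)/2}.
\]
Because $\rho(4-\gamma_*)<\gamma_*$, the exponent is negative for small $c\in(0,1)$. In
particular $s_n^2p_n\to\infty$. Let $\eps_n$ decrease so fast that $p_n$ increases,
\[
\sum_{j>n}\eps_j^c\le\eps_n^4\qquad\text{and}\qquad\sum_{j<n}s_j^2p_j\le s_n^2p_n.
\]
Take the field with columns
\[
\sigma(x)=\big[\,I,\ s_1O(p_1x_1),\ s_2O(p_2x_1),\ \dots\big].
\]
It is homogeneous and $a=(1+\sum s_j^2)I$. It satisfies \eqref{e:H} because
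$\sum s_j^2p_j^\rho=\sum\eps_j^c<\infty$. For $\eps=\eps_n$ let $g$ consist of $I$ and
the first $n$ pairs. Then Lemma \ref{l:blow} applies with $(s,p)=(s_n,p_n)$.

(ii) For $\eps=\eps_n$ set $A=s_n=\sqrt{\bar\mu}\,\eps^{-2c}$ and $p_n=\eps^{3c}/\delta$,
with $4c<\gamma-2\rho$. Then $\kappa s_n^2p_n=\eps^{-c}$, while
$s_n^2p_n^\rho\le C\eps^{\gamma-2\rho-4c}$. Let $\zeta_n$ be a smooth cutoff supported in
$I_n=[2^{-n-1},2^{-n}]$, equal to $1$ on its middle half, with $|\zeta_n'|\le C2^n$. On
$\R^3$ take the pairs of modes $\zeta_n(x_3)s_nO(p_nx_1)$, with third component zero. If
$\eps_n$ decreases fast enough, then \eqref{e:H} holds and
$a^{1/2}=\sum_n\zeta_n(x_3)s_n\operatorname{diag}(1,1,0)$ is Lipschitz.

For $\eps=\eps_n$ let the initial data be uniformly distributed, with the third position
coordinate in the middle quarter of $I_n$ and the other five coordinates in $[0,1]$.
They are diffuse, again if $\eps_n$ decreases fast enough. The third coordinate feels no
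force and moves by at most $\mu\ll2^{-n}$, so it stays where $\zeta_n=1$. The solution is
therefore unique, and its first two coordinates solve the planar problem with the field
$s_nO(p_nx_1)$. Apply Lemma \ref{l:blow} with $g$ equal to this field.
\end{proof}

\section{An Application: Inertial Particles in a Random Field}\label{s:app}

In \cite[\S6.1]{PS} the field is periodic and incompressible on $\R^2$, $b=0$, and
$\alpha_k=|k|^2$ for $k\in2\pi\mathbb Z^2\setminus\{0\}$. Its covariance is
\[
R(x,x',t)=\sum_k\frac{\lambda_k}{2|k|^2}\,k^\perp\otimes k^\perp\,
e^{ik\cdot(x-x')}e^{-|k|^2t}.
\]
So \eqref{e:H} holds when $\sum\lambda_k|k|^\rho<\infty$. For $\lambda_k=|k|^{-s}$ the
matrix $a$ is constant and positive definite, and $B=0$. The hypotheses of
\cite[Proposition 6.1]{PS} require $s>4$ for $\gamma<2$ and $s>6$ for $\gamma\ge2$. Our
theorems give the following.

\begin{proposition}
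Let $\lambda_k=|k|^{-s}$ and $\gamma_*=\min\{\gamma,2\}$. If $s>2+2/(4-\gamma_*)$, then
for every solution $x-x_0$ converges in law to a Brownian motion with covariance $a$. If
$\gamma<2$, the same holds for regular solutions with diffuse data as soon as
$s>2+\gamma/(4-\gamma)$.
\end{proposition}

In particular $s>3$ suffices for every $\gamma$. We do not claim that these values are
optimal for this particular, symmetric, field.

\section{Conclusions}\label{s:conc}

We have found the critical H\"older exponent of the covariance in the joint small mass and
white noise limit, for every $\gamma$, both for general and for elliptic fields. For
$\gamma\ge2$ it is the exponent at which the drift correction can be defined. For
$\gamma<2$ it is smaller, and it depends on $\gamma$.

Some questions remain open. We have not treated the critical exponents themselves, and we
do not claim that the rates are optimal. For $\gamma<2$ and $\rho\le2/(4-\gamma)$, the
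positive results are restricted to regular solutions with diffuse data. We do not know
whether they extend to all solutions.

\appendix
\section{The Estimate for Elliptic Fields}

Let $\gamma<2$ and $\gamma/(4-\gamma)<\rho\le1$, and put
\[
\ell=\frac\delta{\sqrt\mu},\qquad\omega=\ell^h,\qquad
E=\frac{\omega^2}{\sqrt\mu}\asymp\eps^{(\rho(4-\gamma)-\gamma)/2}.
\]
Thus $E$ is of the order of a positive power of $\eps$.

\begin{proposition}\label{p:ell}
Under the assumptions of Theorem \ref{t:two}(c),
\[
\sup_{t\le T}\Big|\int_0^tu(x_r,r)\,dr-\int_0^t\sigma(x_r)\,dW_r\Big|\prec\sqrt E+\eps .
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound for the fields $\sigma^{1/n}$, uniformly in $n\ge1/\ell$.
Indeed both integrals converge jointly in law as $n\to\infty$ (see \cite{KP} for the
stochastic integral), and Fatou's lemma applies. We are then in the setting of section
\ref{s:rev}. Write $\lesssim$ for an inequality up to a factor $C\log^2\eps$, and let
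$Y=1+\sqrt\mu|y|$. By Corollary \ref{c:rev}, $\int_0^TY^2dt\prec1$.

\emph{Step 1: covariance bounds.} Let $g=\sigma^\ell$, $\hat g=\sigma^{1/n}-g$,
$\Theta=\operatorname{diag}(\theta_k)$ and $s=\delta/\mu$. Put
\begin{gather*}
n_k=\frac{\theta_k}{\theta_k+\mu}=\frac s{\alpha_k+s},\qquad
e_k=n_kg_k,\qquad m_k=(1-n_k)g_k,\\
J=\frac{\hat g}\mu-(y\cdot\nabla)e,\qquad G=\hat g+(y\cdot\nabla)g\,\Theta .
\end{gather*}
The kernels $\sum_kc_k\,\sigma_k(x)\otimes\sigma_k(x')$ with weights $c_k=1$, $n_k$ and
$n_k(1-n_k)$ equal $2\int_0^\infty\chi(t)R(x,x',t)\,dt$, with $\chi=1$, $1-e^{-st}$ and
$ste^{-st}$ respectively. By \eqref{e:H} their $C^\rho$ norms are at most $C$, $Cs$ and
$Cs$.

Both $g$ and $\sigma^{1/n}$ are averages of translates of $\sigma$ by at most $\ell$.
Hence $|\hat g\,m^T|+|gg^T-a|\le C\omega^2$. For the last two weights we also get
$|\sum_kc_k\nabla g_k\otimes g_k|\le Cs\ell^{\rho-1}=CE$. Using \eqref{e:moll} and
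$\theta_k(1-n_k)=\mu n_k$, we deduce
\begin{equation}\label{e:cov}
\mu|J|+|G|\le C\omega Y,\qquad \mu|mJ^T|+|Gm^T|\le C\omega^2Y .
\end{equation}
The gain of a second factor $\omega$ in the last bound is what improves the exponent.

Let $a_*$ be the mollification of $a$ at scale $\omega^2$, and put
\[
A=a_*-\sum_k\big(n_k+n_k(1-n_k)\big)\,g_k\otimes g_k .
\]
For small $\eps$ the smooth matrix $A$ is bounded and uniformly positive definite, and
\begin{equation}\label{e:A}
|\nabla A|\le C,\qquad|mm^T-A|\le C\omega^2 .
\end{equation}

\emph{Step 2: the local equilibrium.} Let $w=y-e(x)\xi$ and
$Q=\mu\,w\cdot A(x)^{-1}w$. Define
\[
\Psi(Q)=e^{-Q}+\delta(1+Q)^{-d},\qquad
\Phi=-d\log(1+|x|^2)+\log\Psi(Q)-\log(C\mu^{-d/2}).
\]
For $C$ large, $\int e^\Phi dx\,dy\le1$ for every $\xi$. The small heavy tail in $\Psi$
ensures that $(1+Q)(|\Psi'|+|\Psi''|)\le C|\log\eps|\,\Psi$. Regard $\Phi$ as a function
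of $(x,w)$, and let $q=-\nabla_w\Phi$ and $\nabla q=-\nabla_w^2\Phi$. Then
\begin{equation}\label{e:q}
|q|\lesssim\sqrt\mu,\qquad|qq^T-\nabla q|\lesssim\mu,\qquad|\nabla_x\Phi|\lesssim1 .
\end{equation}
A direct computation gives
\[
V_0:=\frac{d-q\cdot w}\mu+\frac{A:(qq^T-\nabla q)}{2\mu^2}
=\frac{d(\Psi+\Psi')+2Q(\Psi'+\Psi'')}{\mu\Psi}.
\]
The last numerator is linear in $\Psi$ and vanishes for $e^{-Q}$. For $(1+Q)^{-d}$ it is
bounded, and it is negative when $Q$ exceeds a constant depending on $d$. Hence
$V_0\le C\delta/\mu\le C$.

\emph{Step 3: the entropy.} Since $e\,\Theta^{-1}=m/\mu$ and $g\xi-y=m\xi-w$,
\[
dw=\frac{b-w}\mu\,dt+J\xi\,dt+\frac m\mu\,(2\xi\,dt-dW).
\]
Take $S=(m/\mu+J/2)^Tq$ in Lemma \ref{l:rev}. It\^o's formula and \eqref{e:N} give
\begin{align*}
\Phi_T-\Phi_0&=\int_0^T\Big[y\cdot\nabla_x\Phi-\frac{q\cdot(b-w)}\mu
-\frac{mm^T:\nabla q}{2\mu^2}-q\cdot J\xi\Big]dt
-\int_0^Tq\cdot\frac m\mu(2\xi\,dt-dW),\\
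N_0(S)&=\int_0^T\Big[\Big(\frac{mm^T}{\mu^2}+\frac{mJ^T}{2\mu}\Big):\nabla q
+q\cdot J\xi\Big]dt+\int_0^Tq\cdot\frac m\mu(2\xi\,dt-dW)
-\frac12\int_0^Tq\cdot J\,dW .
\end{align*}
The terms linear in $\xi$ cancel in the sum. So \eqref{e:Hdef} becomes
\[
H=\log\|\pi_0\|_\infty-\Phi_0+\frac12\int_0^Tq\cdot J\,dW+\int_0^T(V_0+V_1)\,dt,
\]
where
\[
V_1=-y\cdot\nabla_x\Phi+\frac{q\cdot b}\mu
+\frac{(mm^T-A+\mu mJ^T):(qq^T-\nabla q)}{2\mu^2}+\frac{|J^Tq|^2}8 .
\]
By \eqref{e:cov}--\eqref{e:q},
\[
|V_1|\lesssim\frac Y{\sqrt\mu}+\frac{\omega^2Y^2}\mu\lesssim\frac{Y^2}{\sqrt\mu},
\qquad|J^Tq|\lesssim\frac{\omega Y}{\sqrt\mu}.
\]
Also $(-\Phi_0)_+\prec1$, and $\log\|\pi_0\|_\infty\le C\mu^{-1/2}$ because the data are
diffuse. Therefore $H_+\prec\mu^{-1/2}$.

\emph{Step 4: conclusion.} Since $\xi\,dt=dW-\Theta\,d\xi$, an integration by parts gives
\[
\int_0^t\sigma^{1/n}(x)\,\xi\,dr=\int_0^tg(x)\,dW-\big[g(x)\Theta\xi\big]_0^t
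+\int_0^tG\xi\,dr .
\]
The first term differs from $\int_0^t\sigma^{1/n}(x)\,dW$ by $O_\prec(\omega)$, and
$\omega\le\sqrt E$. The second is $O_\prec(\eps)$ by \eqref{e:field}. For the third,
\eqref{e:cov} and \eqref{e:q} give $|GS|\lesssim EY^2$. Apply \eqref{e:rev} to each row of
$G$, with $\lambda=\omega^{-1}\mu^{-1/4}$. The resulting bound is
\[
O_\prec\big(E+\lambda\omega^2+\lambda^{-1}\mu^{-1/2}\big)=O_\prec(\sqrt E).
\]
All these bounds are uniform in $t\le T$, which proves the proposition.
\end{proof}

\end{document}
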